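\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\id{\operatorname{id}}

\begin{document}
\title[Torsion-free nilpotent approximate groups]{Torsion-free nilpotent approximate groups: a proof via the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breuillard and Green that an approximate subgroup of a torsion-free nilpotent group is controlled by a nilpotent progression, with bounds of the same strength.

The argument consists of two inductions, each passing to the quotient by the centre. The only theorem it quotes is the abelian Fre\u{\i}man-Ruzsa theorem.
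\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textsc{Approximate groups.} Breuillard and Green \cite{bg} extended the Fre\u{\i}man-Ruzsa theorem from the integers to all torsion-free nilpotent groups. The purpose of this paper is to show how little is needed for that extension. We begin with the two notions, both due to Tao \cite{tao-product,tao-solvable}, in which the result is phrased.

\begin{definition}[Approximate groups]
For $K \geq 1$, a finite subset $A$ of a group is a \emph{$K$-approximate group} if $\id \in A = A^{-1}$ and $A^2 \subseteq XA$ for some set $X$ with $|X| \leq K$.
\end{definition}

Here $A^n$ is the set of products of $n$ elements of $A$. In \cite{bg} the set $X$ is also required to be a symmetric subset of $A^2$; we shall not need this.

\begin{definition}[Control]
A set $A$ is \emph{$K$-controlled} by a set $B$ in the same group if $|B| \leq K|A|$ and $A \subseteq XB \cap BX$ for some set $X$ with $|X| \leq K$.
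\end{definition}

We write $C$ for an absolute constant and $C_s$ for one depending only on $s$, and allow their values to change between occurrences. Like the earlier proofs, ours starts from the abelian theorem. We state it multiplicatively.

\begin{theorem}[Fre{\u{\i}}man-Ruzsa]\label{abelian}
Let $K \geq 2$ and let $B$ be a $K$-approximate subgroup of a torsion-free abelian group. Then $B^4$ contains a progression
\[ Q = \{x_1^{l_1} \cdots x_k^{l_k} : |l_i| \leq L_i\} \]
with $k \leq K^C$ and $|Q| \geq e^{-K^C}|B|$.
\end{theorem}

This form of the theorem is due to Ruzsa \cite{ruzsa}, and the exponents were improved by Chang \cite{chang}. It can be found with explicit constants at the start of \cite[\S 5]{green-ruzsa}, or as \cite[Theorem 2.2]{tointon}; the finite subgroup appearing there is trivial in our setting.

The lower central series of a group $G$ is given by $G_1 = G$ and $G_{j+1} = [G,G_j]$, where $[x,y] = x^{-1}y^{-1}xy$. We call $G$ \emph{$s$-step nilpotent} if $G_{s+1}$ is trivial, without insisting that $s$ be minimal.

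The \emph{formal commutators} in letters $u_1,\dots,u_k$ are the letters themselves and all expressions $[d,e]$ in which $d$ and $e$ are formal commutators. The \emph{weight vector} $\chi(c) \in \mathbb{N}_0^k$ records how often each letter occurs in $c$, and the \emph{order} of $c$ is the sum of its entries. A string of length $j$ has at most $4^{j-1}$ bracketings, so there are at most $(4k)^s$ formal commutators of order at most $s$. When the letters stand for elements of a group, we use the same symbol for a formal commutator and its value. For $L = (L_1,\dots,L_k)$ we put $L^{\chi} = \prod_i L_i^{\chi_i}$.

\begin{definition}[Nilpotent progressions]
Let $u_1,\dots,u_k$ be elements, not necessarily distinct, of an $s$-step nilpotent group, and let $L_1,\dots,L_k$ be positive integers. Extend $u_1,\dots,u_k$ to the list $u_1,\dots,u_t$ of basic commutators of order at most $s$. The associated \emph{nilpotent progression} is
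\[ P(u_1,\dots,u_k;L) = \{u_1^{l_1} \cdots u_t^{l_t} : |l_j| \leq L^{\chi(u_j)}\}. \]
\end{definition}

For $k = s = 2$, for instance, this is the set of all $u_1^{l_1}u_2^{l_2}[u_2,u_1]^{l_3}$ with $|l_1| \leq L_1$, $|l_2| \leq L_2$ and $|l_3| \leq L_1L_2$. The rule that selects and orders the basic commutators \cite[Chapter 11]{hall} will play no role. We use only that $u_{k+1},\dots,u_t$ are distinct formal commutators of orders between $2$ and $s$, so that $t \leq (4k)^s$.

Here is the result to be proved, which is \cite[Theorem 1.5]{bg}.

\begin{theorem}[Breuillard-Green]\label{main}
Let $A$ be a $K$-approximate subgroup of a torsion-free $s$-step nilpotent group $\Gamma$. Then some nilpotent progression $P(u_1,\dots,u_k;L)$, with $u_1,\dots,u_k \in \Gamma$ and $k \leq K^{C_s}$, $e^{K^{C_s}}$-controls $A$.
\end{theorem}

\textsc{Earlier proofs.} The proof in \cite{bg}, which develops ideas of Tao \cite{tao-product} and of Fisher, Katz and Peng \cite{fkp}, takes place in a Lie algebra. It uses Mal'cev's embedding theorem, the Baker-Campbell-Hausdorff formula and Lazard's inversion of it.

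The simplest earlier proof we know, and the closest to ours, is Tointon's \cite{tointon}, streamlined in \cite{tointon-polylog} and \cite[Chapters 5 and 6]{tointon-book}. It avoids Lie theory and has two stages: one first finds a large product of cyclic progressions, and then bounds the nilpotent progression on the same generators. We keep this plan, along with his use of intersections of powers of $A$ with subgroups, and give a simpler argument for each stage.

For the first stage Tointon applies the abelian theory in $\Gamma/[\Gamma,\Gamma]$. That group may have torsion, so he needs the Green-Ruzsa theorem and a separate argument for the finite subgroup it produces. He lifts the result using a form of Tao's splitting lemma, obtains many approximate groups of lower step, and repeats the process inside each. We instead apply the inductive hypothesis once, in the quotient of $\Gamma$ by its centre. A cyclic subgroup of that quotient has abelian preimage, so the lifted pieces need no further decomposition. No torsion arises, and the lifting is a count of cosets.

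The second stage is \cite[Proposition C.1]{tointon}, which rests on calculations with commutators of arbitrary shape. We strengthen the required statement by allowing central errors in its hypothesis. Every commutator of order three or more is then handled by the inductive hypothesis, with no calculation, and the only expression we ever expand is $[x^a,y^b]$.

Tointon's work also covers groups with torsion, which we do not consider, and we make no attempt to optimise $C_s$.

\section{Strategy of the proof}\label{strategy}

By a \emph{segment} we mean a set of the form
\[ I(x,L) = \{x^l : |l| \leq L\}, \]
where $L$ is a positive integer. Segments are symmetric and contain the identity, and $\{\id\}$ is one of them. Both abelian and nilpotent progressions are products of segments.

The theorem comes from two propositions. The first extends Theorem \ref{abelian} almost word for word.

\begin{proposition}[Large products of segments]\label{key-1}
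Let $K \geq 2$ and let $A$ be a $K$-approximate subgroup of a torsion-free $s$-step nilpotent group $\Gamma$. Then there are segments $I_1,\dots,I_r \subseteq A^{4^s}$ with $r \leq K^{C_s}$ and $|I_1 \cdots I_r| \geq e^{-K^{C_s}}|A|$.
\end{proposition}

The second is purely algebraic.

\begin{proposition}[Powers of commutators]\label{key-2}
For each $s \geq 1$ there is a positive integer $m_s$ with the following property. Let $G$ be an $s$-step nilpotent group with centre $Z$, and let $B \subseteq G$ be a symmetric set containing the identity. If $I(u_i,L_i) \subseteq BZ$ for $i = 1,\dots,k$, then
\[ I(c,L^{\chi(c)}) \subseteq B^{m_s} \]
for every formal commutator $c$ in $u_1,\dots,u_k$ of order at least $2$.
\end{proposition}

In the application the segments $I(u_i,L_i)$ lie in $B$ itself. The factor $Z$, present in the hypothesis but absent from the conclusion, is there to drive the induction.

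Ruzsa's covering lemma turns Proposition \ref{key-1} into a covering of $A$ by few translates of a product of segments. Proposition \ref{key-2} shows that the nilpotent progression with the same generators and lengths lies in $A^{K^{C_s}}$, and so is not too large. After proving some standard lemmas in \S \ref{prelim} and \S \ref{algebra}, we establish the two propositions in \S \ref{lifting} and \S \ref{powers}, and combine them at the end of \S \ref{powers}.

\section{Preliminaries on product sets}\label{prelim}

Let $A$ be a $K$-approximate group. Its image under a homomorphism is again a $K$-approximate group. Iterating $A^2 \subseteq XA$ gives $A^n \subseteq X^{n-1}A$, and hence
\begin{equation}\label{growth}
|A^n| \leq K^{n-1}|A|.
\end{equation}
We need two more well-known facts. For the first compare \cite[Lemma 2.2]{bgt-dimension}; the second is due to Ruzsa \cite{ruzsa-covering}.

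\begin{lemma}[Intersections with subgroups]\label{slice}
Let $H$ be a subgroup of the ambient group and let $m \geq 2$. Then $A$ has at most $|A^m \cap H|$ elements in each left coset of $H$, and $A^m \cap H$ is a $K^{2m}$-approximate subgroup of $H$.
\end{lemma}

\begin{proof}
If $gA \cap H$ contains an element $h$, then it is contained in $h(A^2 \cap H)$, and so in $h(A^m \cap H)$. The first claim follows because $|A \cap g^{-1}H| = |gA \cap H|$. The second follows because $(A^m \cap H)^2 \subseteq X^{2m-1}A \cap H$.
\end{proof}

\begin{lemma}[Ruzsa's covering lemma]\label{cover}
If $Q \subseteq A^n$ is nonempty, then $A \subseteq YQQ^{-1}$ for some $Y \subseteq A$ with $|Y| \leq K^n|A|/|Q|$.
\end{lemma}

\begin{proof}
Take a maximal $Y \subseteq A$ for which the sets $yQ$, $y \in Y$, are disjoint. They lie in $A^{n+1}$, so \eqref{growth} bounds $|Y|$. By maximality $aQ$ meets $YQ$ for every $a \in A$.
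\end{proof}

\section{Some commutator algebra}\label{algebra}

In this section $G$ is an $s$-step nilpotent group with centre $Z$, and $s \geq 2$. Since $G_s \subseteq Z$, the group $G/Z$ is $(s-1)$-step nilpotent. Both parts of the next lemma are classical.

\begin{lemma}[The centre]\label{centre}
\textup{(i)} If $G$ is torsion-free then so is $G/Z$.

\textup{(ii)} If $[x,y] \in G_3$ then $H = \langle x,y,Z \rangle$ is $(s-1)$-step nilpotent.
\end{lemma}

\begin{proof}
(i) Suppose that $x \notin Z$ but $x^n \in Z$ for some $n \geq 1$. Take the largest $j$ such that $x$ does not centralise $G_j$, and choose $y \in G_j$ with $w = [x,y] \neq \id$. Then $w \in G_{j+1}$, so $w$ commutes with $x$. Thus $x^n = (y^{-1}xy)^n = (xw)^n = x^nw^n$, and $w$ has finite order, a contradiction.

(ii) The generators of $H$ commute modulo $G_3$, so $H_2 \subseteq G_3$. By induction $H_j \subseteq G_{j+1}$ for all $j \geq 2$, and so $H_s$ is trivial.
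\end{proof}

Our one calculation is the simplest case of P.~Hall's collecting process \cite[Chapter 11]{hall}, with two letters and no inverses. Counts of this kind appear in greater generality in \cite{saloff-coste-zheng,tointon}.

\begin{lemma}[Collecting two powers]\label{collect}
Let $c_1,\dots,c_q$, where $q \leq 8^s$, be the formal commutators in two letters $x,y$ of orders between $3$ and $s$. For any $x,y \in G$ and any positive integers $a,b$ we have
\[ [x^a,y^b] = [x,y]^{ab}c_1^{n_1} \cdots c_q^{n_q} \]
for some integers $n_h$ with $0 \leq n_h \leq (a,b)^{\chi(c_h)}$.
\end{lemma}

\begin{proof}
Regard $y \prec x \prec [x,y] \prec c_1 \prec \dots \prec c_q$ as an ordered alphabet, and sort the word $x^ay^b$ as follows. Whenever two adjacent entries $d\,e$ have $d \succ e$, swap them and insert a new entry, obtaining $e\,d\,[d,e]$. Omit the new entry if its order exceeds $s$. This does not change the value of the word in $G$.

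Entries are never removed, and two entries that have been swapped remain in the correct order, so no pair is swapped twice. Writing $n(c)$ for the number of entries equal to $c$, we therefore have $n([d,e]) \leq n(d)n(e)$ at all times. As $n(x) = a$ and $n(y) = b$, induction on the order gives $n(c) \leq (a,b)^{\chi(c)}$. In particular the number of entries, and hence of swaps, is bounded, so the process ends with a sorted word. By then every $x$ has been swapped with every $y$, so $n([x,y]) = ab$. Thus $x^ay^b = y^bx^a[x,y]^{ab}c_1^{n(c_1)} \cdots c_q^{n(c_q)}$.
\end{proof}

\section{Lifting segments through the centre}\label{lifting}

In this section we prove Proposition \ref{key-1}. Central quotients are a familiar tool in the study of approximate groups; see \cite[\S 9]{bgt} and \cite{bgt-dimension}. What we use here is that the part of $A^m$ lying over a cyclic subgroup of such a quotient is an abelian approximate group. The pigeonholing at the end of the proof is borrowed from \cite{tointon-polylog}.

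\begin{proof}[Proof of Proposition \ref{key-1}]
We use induction on $s$, the case $s = 1$ being Theorem \ref{abelian}. Let $s \geq 2$ and $m = 4^{s-1}$. Write $Z$ for the centre of $\Gamma$ and $\pi : \Gamma \to \Gamma/Z$ for the quotient map. By Lemma \ref{centre} (i) the inductive hypothesis applies to $\pi(A)$. It gives segments $J_1,\dots,J_r \subseteq \pi(A^m)$ with $r \leq K^{C_s}$ and
\[ |J_1 \cdots J_r| \geq e^{-K^{C_s}}|\pi(A)|. \]
After appending one more segment we may assume that $J_r = \{\id\}$. Put
\[ E_i = \pi^{-1}(\langle J_i \rangle) \qquad \text{and} \qquad B_i = A^m \cap E_i. \]
Each group $E_i$ is generated by $Z$ and one further element, so it is abelian.

We have $\pi(B_i) \supseteq J_i$ and $B_r = A^m \cap Z$. Hence $B_1 \cdots B_r$ contains a translate of $B_r$ above every point of $J_1 \cdots J_r$. On the other hand, by Lemma \ref{slice}, $A$ has at most $|B_r|$ elements above each point of $\pi(A)$. Therefore
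\begin{equation}\label{large}
|B_1 \cdots B_r| \geq |J_1 \cdots J_r||B_r| \geq e^{-K^{C_s}}|\pi(A)||B_r| \geq e^{-K^{C_s}}|A|.
\end{equation}

By Lemma \ref{slice} again, $B_i$ is a $K^{2m}$-approximate subgroup of the torsion-free abelian group $E_i$. Theorem \ref{abelian} and Lemma \ref{cover}, both applied to $B_i$, give
\[ B_i \subseteq Y_iQ_iQ_i^{-1}, \]
where $Q_i \subseteq B_i^4$ is a product of at most $K^{C_s}$ segments, and $Y_i \subseteq B_i$ has size at most $e^{K^{C_s}}$. So $B_1 \cdots B_r$ is covered by the sets
\[ (y_1Q_1Q_1^{-1}) \cdots (y_rQ_rQ_r^{-1}), \qquad y_i \in Y_i. \]
Since $r \leq K^{C_s}$ there are at most $e^{K^{C_s}}$ of these, and by \eqref{large} one of them has size at least $e^{-K^{C_s}}|A|$. In that set replace each $y_i$ by the segment $I(y_i,1)$, which contains it. The result is a product of at most $K^{C_s}$ segments, each lying in $A^{4m} = A^{4^s}$.
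\end{proof}

\section{Powers of commutators and control}\label{powers}

We now prove Proposition \ref{key-2}. The inductive hypothesis is used twice: in a quotient of $G$, to obtain the result up to a central error, and then in a subgroup of $G$, to remove that error.

\begin{proof}[Proof of Proposition \ref{key-2}]
If $s = 1$ then $c = \id$, and we take $m_1 = 1$. Let $s \geq 2$ and write $m = m_{s-1}$. The inductive hypothesis, applied to the images of $B$ and the $u_i$ in $G/Z$, shows that
\begin{equation}\label{mod-centre}
I(c,L^{\chi(c)}) \subseteq B^mZ
\end{equation}
for all $c$ of order at least $2$. By assumption this also holds for $c$ of order $1$.

Suppose first that $c = [d,e]$ has order at least $3$. One of $d,e$ then lies in $G_2$, so $c \in G_3$, and $H = \langle d,e,Z \rangle$ is $(s-1)$-step nilpotent by Lemma \ref{centre} (ii). Since $H$ contains $d$, $e$ and $Z$, it follows from \eqref{mod-centre} that
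\[ I(d,L^{\chi(d)}),\ I(e,L^{\chi(e)}) \subseteq (B^m \cap H)Z. \]
As $Z$ lies in the centre of $H$, we may apply the inductive hypothesis in $H$ to the set $B^m \cap H$ and these two segments. Because $L^{\chi(d)}L^{\chi(e)} = L^{\chi(c)}$, it gives
\begin{equation}\label{higher}
I(c,L^{\chi(c)}) \subseteq B^{m^2}.
\end{equation}

Now suppose that $c = [u_i,u_j]$ has order $2$. Let $1 \leq a \leq L_i$ and $1 \leq b \leq L_j$. Both $u_i^a$ and $u_j^b$ lie in $BZ$, and central factors cancel in a commutator, so $[u_i^a,u_j^b] \in B^4$. Apply Lemma \ref{collect} with $x = u_i$ and $y = u_j$. Each factor $c_h^{n_h}$ lies in $B^{m^2}$ by \eqref{higher}, and therefore
\[ c^{ab} \in B^{4 + 8^sm^2}. \]
This is also true if $a$ or $b$ is zero. Finally, as in \cite[Lemma 4.3]{bg}, any integer $l$ with $0 \leq l \leq L_iL_j$ can be written as $a \cdot L_j + 1 \cdot b$ with $0 \leq a \leq L_i$ and $0 \leq b < L_j$. Since $B$ is symmetric, the proposition holds with $m_s = 2(4 + 8^sm^2)$.
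\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $K < 2$ then $A^2 = A$, so $A$ is a finite subgroup of $\Gamma$. It is therefore trivial, and we take $k = 1$ and $u_1 = \id$.

Let $K \geq 2$, and let $Q = I_1 \cdots I_r \subseteq A^{4^sr}$ be given by Proposition \ref{key-1}. By Lemma \ref{cover} we have $A \subseteq YQQ^{-1}$ with $|Y| \leq e^{K^{C_s}}$. Taking inverses, we also have $A \subseteq QQ^{-1}Y^{-1}$. Put $k = 2r$, name the factors of $QQ^{-1} = I_1 \cdots I_rI_r \cdots I_1$ in order as $I(u_1,L_1),\dots,I(u_k,L_k)$, and let $P = P(u_1,\dots,u_k;L)$. Then $QQ^{-1} \subseteq P$, so
\[ A \subseteq XP \cap PX, \qquad \text{where } X = Y \cup Y^{-1}. \]

It remains to bound $|P|$. The set $P$ is the product of the $t$ segments $I(u_j,L^{\chi(u_j)})$, where $t \leq (4k)^s \leq K^{C_s}$. The first $k$ of them lie in $B = A^{4^s}$, so by Proposition \ref{key-2} all of them lie in $B^{m_s}$. Hence $P \subseteq A^{K^{C_s}}$, and \eqref{growth} gives $|P| \leq e^{K^{C_s}}|A|$.
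\end{proof}

\emph{Remarks.} The same argument recovers two refinements of Theorem \ref{main} that are due to Tointon.

First, Sanders \cite[Theorem 1.1]{sanders} proved Theorem \ref{abelian} with $C\log^C 2K$ in place of $K^C$. With that input, every bound $K^{C_s}$ in the proofs of Proposition \ref{key-1} and Theorem \ref{main} becomes $C_s\log^{C_s}2K$. This gives polylogarithmic bounds, as in \cite{tointon-polylog}.

Second, in the last proof one may replace Lemma \ref{cover} by Chang's covering lemma \cite[Proposition 2.4]{tointon}. This says that if $Q \subseteq A^n$ and $|Q| \geq |A|/M$, with $K,M \geq 2$, then $A \subseteq S_{p-1}^{-1} \cdots S_1^{-1}Q^{-1}QS_1 \cdots S_p$ for some $p \leq C(\log M + n\log K)$ and some sets $S_i \subseteq A$ of size at most $2K$. Each $S_i^{\pm 1}$ lies in the product of the segments $I(a,1)$, $a \in S_i$. So $A$ is contained in a product of at most $K^{C_s}$ segments, each lying in $A^{4^s}$. By Proposition \ref{key-2} the corresponding nilpotent progression satisfies $A \subseteq P \subseteq A^{K^{C_s}}$, as in \cite[Theorem 1.7]{tointon}.

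\end{document}
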